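\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\gA}{\gamma_A}
\newcommand{\gB}{\gamma_B}
\DeclareMathOperator{\best}{best}

\begin{document}

\title{In threshold games, three equilibria are hard to beat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Deligkas, Eiben, Gutin, Neary and Yeo proved that finding a welfare-optimal Nash equilibrium is \NP-hard in the language game, a coordination game on a network with two types of player. We determine exactly how well this objective can be approximated. Consider the rule that picks the best of three equilibria: the two unanimous profiles and a potential maximiser. For every set of rational thresholds for which the problem is hard, we show that improving on the approximation ratio of this rule is \NP-hard. For the language game we give the ratio in closed form over the whole parameter range, and show that it equals the price of stability. The optimal ratio is $3/2$ for unrestricted threshold games and $2$ for pure coordination games with non-negative payoffs. We also prove a complexity dichotomy for the exact problem over all families of $2\times2$ coordination and anti-coordination games that are closed under scaling.
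\end{abstract}

\section{Introduction}

\subsection{Motivation}

If the best equilibrium of a coordination problem cannot be found, what should a planner recommend instead? Three candidates are at hand. She can tell everyone to take the first action, she can tell everyone to take the second, or she can recommend a profile that maximises the potential. Choosing the best of these three, which we call the \emph{shortlist rule}, looks crude. A network may support exponentially many equilibria, and none of the three is computed with welfare in mind.

The question is prompted by \citet{DEGNY}. They showed that in binary action pure coordination games both welfare and potential can be maximised in polynomial time, but that maximising welfare over equilibria is \NP-hard, even in the language game of \citet{Neary}. Their theorem concerns exact optimisation. It leaves open whether a planner could come within one per cent of the best equilibrium, in which case the hardness would matter little in practice.

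We show that, in the worst case, she cannot do better than the shortlist rule. This holds for every hard case of the language game and, more generally, for every hard set of player types in the threshold model of \citet{NearyNewton}.

The rest of this section gives an example, summarises the results and discusses earlier work. Section~\ref{sec:model} contains the definitions. Section~\ref{sec:results} states the theorems and outlines the main reduction. The proofs are given in the Appendix.

\subsection{An example}\label{ssec:example}

Six players sit on a path. In order, they belong to groups $A,A,B,A,B,B$, and consecutive players interact $3,2,1,2,3$ times. In each interaction a Group $A$ player earns $2/3$ if both parties choose $a$ and $1/3$ if both choose $b$. For Group $B$ these numbers are reversed. Miscoordination pays nothing.

It is an equilibrium for the first three players to choose $a$ and the rest to choose $b$, and this yields welfare $12$. Each unanimous profile yields $11$. So does the profile in which the first four players choose $a$, which maximises the potential. The shortlist rule can therefore be off by a factor of $12/11$.

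Of course, this small game can be solved by inspection. But we will see that no network with these payoffs is worse for the rule, and that guaranteeing any factor below $12/11$ on all such networks is \NP-hard.

\subsection{Summary of main results}

Table~\ref{tab:summary} lists the approximation results. Each ratio is achieved in polynomial time, and achieving any smaller constant is \NP-hard.

\begin{table}[htp]
\caption{Optimal approximation ratios for the best Nash equilibrium.}\label{tab:summary}
\begin{center}
\begin{tabular}{|l||c|c|}
\hline
class of games & optimal ratio & \\
\hline\hline
thresholds from any hard set $\Gamma$ & that of the shortlist rule & Theorem~\ref{thm:universal}\\
\hline
language game, every hard case & formula \eqref{eq:formula} & Theorem~\ref{thm:language}\\
\hline
all threshold games & $3/2$ & Theorem~\ref{thm:constants}\\
\hline
pure coordination, non-negative payoffs & $2$ & Theorem~\ref{thm:constants}\\
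\hline
\end{tabular}
\end{center}
\end{table}

\citet{DEGNY} also classify welfare maximisation and potential maximisation according to the family of matrices allowed on the edges. Theorem~\ref{thm:dichotomy} gives a classification of this kind for the best equilibrium in coordination problems. There are three tractable cases, and all others are \NP-hard.

\subsection{Computation of good equilibria}

The closest work is \citet{DEGNY} and its conference version \citep{DEGNYconf}. We know of no earlier inapproximability result for the language game. The hardness of finding equilibria with prescribed properties goes back to \citet{GilboaZemel}, and \citet{ConitzerSandholm} prove inapproximability for bimatrix games. \citet{SimonWojtczak} use logic gadgets to study constrained equilibria of coordination games on directed graphs. The efficiency of equilibria in related coordination models is studied by \citet{CKO}, \citet{AnshelevichSekar} and \citet{RahnSchafer}.

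We borrow several ideas. Bounding the welfare of a potential maximiser is the standard route to the price of stability \citep{ADKTWR}. Like \citet{DEGNY}, we reduce from a problem about hypergraph transversals, in our case the gap problem of \citet{GuruswamiLee}. Our gadgets rely on contagion in the sense of \citet{Morris}. That potential maximisers of binary action supermodular games can be induced by contagion is a theme of \citet{OyamaTakahashi} and \citet{MOT}, who work with information structures; Lemma~\ref{lem:shares} is a network counterpart of their conditions. Finally, turning a bad instance for one algorithm into hardness for all algorithms is in the spirit of \citet{Raghavendra}, although the construction here is different.

\section{Coordination problems in networks}\label{sec:model}

\subsection{Polymatrix games and threshold games}

In a \emph{binary action polymatrix game} the players are the vertices of a graph $G=(V,E)$. Each player $i$ picks $s_i\in\{a,b\}$ and receives $\sum_{ij\in E}u^{ij}(s_i,s_j)$. All payoffs in this paper are rational. A $2\times2$ game is one of \emph{pure coordination} if $(a,a)$ and $(b,b)$ are strict equilibria, and one of \emph{anti-coordination} if $(a,b)$ and $(b,a)$ are. A pure coordination polymatrix game has a game of the first kind on every edge.

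\begin{definition}
In a \emph{threshold game} each player $i$ has a threshold $\gamma_i\in[0,1]$. On each incident edge she earns $\gamma_i$ if both ends play $a$, $1-\gamma_i$ if both play $b$, and $0$ otherwise. It is a \emph{$\Gamma$-game} if all thresholds lie in $\Gamma$. The \emph{language game} is the case $\Gamma=\{\gA,\gB\}$, and its two groups of players are denoted by $A$ and $B$.
\end{definition}

We allow parallel edges in threshold games, but not loops. All our hardness results hold on simple graphs. A player $i$ of degree $d_i$ strictly prefers $b$ when more than $\gamma_id_i$ of her edges lead to $b$-players, and strictly prefers $a$ when fewer do.

In a \emph{scaled} threshold game, the payoffs of each player $i$ are multiplied by a number $\kappa_i>0$. Scaling changes welfare but not best responses.

\subsection{Strategy profiles of interest}

We identify a profile with the set $X\subseteq V$ of players who choose $a$. An edge is \emph{cut} by $X$ if exactly one of its ends is in $X$. The \emph{welfare} $\W(X)$ is the sum of all payoffs, and $\W_e(X)$ is the part earned on edge $e$. Equilibrium always means pure Nash equilibrium, and a \emph{best equilibrium} is one of maximum welfare. An \emph{$\alpha$-approximation} is an equilibrium whose welfare is at least $1/\alpha$ times that of a best equilibrium. The \emph{price of stability} of a class of games is the supremum of the ratio between the maximum welfare and the welfare of a best equilibrium.

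In a threshold game let $\Psi=\sum_{e\in E}\Psi_e$, where for $e=ij$
\[
\Psi_e(X)=\begin{cases}
\gamma_i+\gamma_j & \text{if } i,j\in X,\\
2-\gamma_i-\gamma_j & \text{if } i,j\notin X,\\
\gamma_i-\gamma_j & \text{if } i\in X,\ j\notin X.
\end{cases}
\]
A unilateral deviation changes $\Psi$ by twice the deviator's gain, so $\Psi/2$ is a potential \citep{MondererShapley}. By a \emph{potential maximiser}, in scaled games too, we mean a maximiser of $\Psi$. It is an equilibrium, and one can be found by a minimum cut computation \citep[Theorem~2]{DEGNY}. The profiles $V$ and $\emptyset$ are also equilibria.

\begin{definition}
The \emph{shortlist rule} computes any potential maximiser $P$ and returns whichever of $V$, $\emptyset$ and $P$ has the largest welfare. We write
\[
\best(P)=\max\{\W(V),\W(\emptyset),\W(P)\},\qquad
\rho(\Gamma)=\sup\frac{\W(Y)}{\best(P)}.
\]
The supremum is over all $\Gamma$-games with at least one edge, all their equilibria $Y$ and all their potential maximisers $P$.
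\end{definition}

\section{Results}\label{sec:results}

\subsection{Approximating a welfare-optimal equilibrium}

Call a set $\Gamma$ of rational thresholds \emph{contested} if it has an element below $1/2$ and an element above $1/2$. If $\Gamma$ is not contested, then a unanimous profile maximises the welfare on every edge. For contested pairs the following is known.

\begin{thm}[{\citealp[Theorem~3]{DEGNY}}]
Let $\gB<1/2<\gA$. A best equilibrium of the language game can be found in polynomial time if $(\gA,\gB)=(1,0)$. Otherwise the problem is \NP-hard.
\end{thm}

Our main theorem covers every set of thresholds outside these tractable cases.

\begin{theorem}\label{thm:universal}
Let $\Gamma\ne\{0,1\}$ be contested. Then $\rho(\Gamma)>1$, and the following hold for $\Gamma$-games.
\begin{enumerate}
\item The shortlist rule finds a $\rho(\Gamma)$-approximation in polynomial time.
\item For every constant $\alpha$ with $1\le\alpha<\rho(\Gamma)$, finding an $\alpha$-approximation is \NP-hard.
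\item If $\Gamma$ is finite, then $\rho(\Gamma)$ is the value of an explicit finite linear programme.
\end{enumerate}
\end{theorem}

For two thresholds we can evaluate $\rho$. Exchanging the names of the actions and of the groups replaces $(\gA,\gB)$ by $(1-\gB,1-\gA)$, so we may assume that $\gA+\gB\ge1$.

\begin{theorem}\label{thm:language}
Let $\gB<1/2<\gA$ and $\gA+\gB\ge1$. Put $p=2\gA-1$, $q=1-2\gB$ and $\delta=\gA-\gB$. Then, with $q/0=\infty$,
\begin{equation}\label{eq:formula}
\rho(\{\gA,\gB\})=1+\frac{pq}{\gA(1+\delta)+(1-\gA)\min\{1+\delta,\ q/\gB\}}.
\end{equation}
The shortlist rule is within this factor even of the maximum welfare over all profiles. If $(\gA,\gB)\neq(1,0)$, then every smaller approximation ratio is \NP-hard to achieve, and \eqref{eq:formula} is the price of stability of the language game.
\end{theorem}

When $\gA+\gB=1$, the formula becomes
\[
1+\max\Big\{\frac{p^2}{1+p},\ \frac{2p^2}{1+4p+p^2}\Big\},
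\]
with a change of regime at $p=\sqrt2-1$. It gives $12/11$ at $\gA=2/3$ and $7/6$ at $\gA=3/4$, and it tends to $3/2$ as $\gA\to1$. So the ratio approaches $3/2$ next to the point $(1,0)$ at which the problem can be solved exactly. The next theorem shows that further types of player cannot push it higher.

\begin{theorem}\label{thm:constants}
\leavevmode
\begin{enumerate}
\item In every threshold game the shortlist rule obtains at least $2/3$ of the maximum welfare. For $1\le\alpha<3/2$, finding an $\alpha$-approximation is \NP-hard. This is so already for $\Gamma$-games, for any fixed $\Gamma\supsetneq\{0,1\}$.
\item In every pure coordination polymatrix game with non-negative payoffs, the better unanimous profile obtains at least half of the maximum welfare. For $1\le\alpha<2$, finding an $\alpha$-approximation is \NP-hard.
\end{enumerate}
\end{theorem}

\subsection{From one bad example to hardness}

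All the hardness statements above come from one reduction.

\begin{proposition}\label{prop:reduction}
Let $\Gamma\ne\{0,1\}$ be contested. Fix a scaled $\Gamma$-game $\Gcal$ with at least one edge, an equilibrium $Y$ and a potential maximiser $P$ of $\Gcal$, and $\varepsilon>0$. Given a scaled $\Gamma$-game $\Gcal'$ on a simple graph and a positive integer $N$, it is \NP-hard to distinguish the following cases.
\begin{description}
\item[Yes:] some equilibrium of $\Gcal'$ has welfare at least $N(\W(Y)-\varepsilon)$.
\item[No:] every equilibrium of $\Gcal'$ has welfare at most $N(\best(P)+\varepsilon)$.
\end{description}
Moreover, there is a No instance in which some profile has welfare at least $N\W(Y)$. If $\Gcal$ is unscaled, then both statements hold with $\Gcal'$ unscaled.
\end{proposition}

Here is the idea. We first stretch $\Gcal$ into a long layered game that looks locally like $\Gcal$. The profile $Y$ remains an equilibrium there. Because $P$ maximises the potential, the layers can be arranged so that a slight push towards $P$ spreads through all of them.

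We then take one copy of the layered game for each vertex of a hypergraph, and attach two \emph{alarms} that carry a negligible share of the edges. The first goes off unless the $a$-players in each position form a transversal. The second does the same for the $b$-players. When both go off, they supply the push towards $P$.

If the hypergraph has two small disjoint transversals, a few unanimous copies keep both alarms quiet, and all other copies can play $Y$. If every transversal contains nearly all vertices, an alarm stays quiet only when nearly everyone plays the same action. Every equilibrium then resembles $V$, $\emptyset$ or $P$.

\subsection{Computing a welfare-optimal equilibrium exactly}

We now drop the threshold structure and let each edge carry any game from a family $\Fcal$. We assume that each member of $\Fcal$ is a pure coordination or anti-coordination game, and that $\Fcal$ is closed under multiplication by positive rationals. Since either end of an edge may be the row player, we also take $\Fcal$ to be closed under exchanging the players.

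Consider a pure coordination game with row payoffs $u$ and column payoffs $u'$, both indexed by (row action, column action). Let $w=u+u'$ be its welfare matrix. The gains from matching the opponent are the positive numbers
\[
x=u_{aa}-u_{ba},\quad y=u_{bb}-u_{ab},\quad x'=u'_{aa}-u'_{ab},\quad y'=u'_{bb}-u'_{ba}.
\]
A family of pure coordination games may have the following properties.
\begin{description}
\item[Property (A):] there is $\mu\ge0$ such that every member satisfies $w_{ba}-w_{aa}\le\mu x$ and $w_{aa}-w_{bb}\ge\mu(y+y')$.
\item[Property (B):] there is $\mu\ge0$ such that every member satisfies $w_{ab}-w_{bb}\le\mu y$ and $w_{bb}-w_{aa}\ge\mu(x+x')$.
\item[Property (C):] in every member, the four entries of $u-u'$ are equal.
\end{description}

\begin{theorem}\label{thm:dichotomy}
If $\Fcal$ consists of pure coordination games and has Property (A), (B) or (C), then a best equilibrium of a polymatrix game over $\Fcal$ can be found in polynomial time. For every other $\Fcal$ the problem is \NP-hard, even on games that are promised to have an equilibrium.
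\end{theorem}

The proof shows that the problem is tractable for only two reasons. Either one fixed unanimous profile is always a best equilibrium, or the players have common interests and every welfare maximiser is an equilibrium.

\appendix
\section*{APPENDIX}
\section{Proofs}

\subsection{Two lemmas on potential maximisers}

Let $e(S,T)$ be the number of edges between disjoint sets $S$ and $T$. Checking one edge at a time gives
\begin{equation}\label{eq:super}
\Psi(X\cup X')+\Psi(X\cap X')=\Psi(X)+\Psi(X')+2e(X\setminus X',X'\setminus X).
\end{equation}
Given a profile $P$, put $\theta_i=1-\gamma_i$ for $i\in P$ and $\theta_i=\gamma_i$ for $i\notin P$. Player $i$ strictly prefers her action in $P$ when more than a fraction $\theta_i$ of her edges lead to players taking that action.

\begin{lemma}\label{lem:shares}
A profile $P$ maximises $\Psi$ if and only if each edge not cut by $P$ can be divided between its ends, in non-negative rational shares summing to $1$, so that every player $i$ receives at least $\theta_id_i$ in total.
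\end{lemma}

\begin{proof}
Let $\nu(S)$ be the number of edges that are not cut by $P$ and have an end in $S$. Suppose that $S\subseteq P$ or $S\subseteq V\setminus P$, and let the players of $S$ switch. On an uncut edge $ij$, the value of $\Psi_e$ falls by $2(1-\theta_i)$ if only $i$ switches, and by $2(1-\theta_i-\theta_j)$ if both do. On a cut edge whose end $i$ switches, it rises by $2\theta_i$. Hence $\Psi(P\triangle S)\le\Psi(P)$ if and only if
\begin{equation}\label{eq:hall}
\nu(S)\ge\sum_{i\in S}\theta_id_i.
\end{equation}
By \eqref{eq:super}, $\Psi(X)+\Psi(P)\le\Psi(X\cup P)+\Psi(X\cap P)$ for every $X$. So $P$ is a maximiser if and only if \eqref{eq:hall} holds for all such $S$. By the fractional form of Hall's theorem, applied to each side of $P$, this is equivalent to the existence of the shares.
\end{proof}

\begin{lemma}\label{lem:threehalves}
In a threshold game, every potential maximiser $P$ and every profile $Y$ satisfy $2\W(Y)\le\W(V)+\W(\emptyset)+\W(P)$.
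\end{lemma}

\begin{proof}
Let $S=P\triangle Y$. Adding \eqref{eq:hall} for $S\cap P$ and $S\setminus P$ shows that \eqref{eq:hall} holds for $S$. Let $t_e$ be the contribution of the edge $e=ij$ to $\nu(S)-\sum_{i\in S}\theta_id_i$, so that $\sum_et_e\ge0$. There are six cases.
\[
\begin{array}{l|c|c|c}
\text{in }P & e\cap S & 2+\W_e(P)-2\W_e(Y) & t_e\\ \hline
\text{uncut} & \emptyset & \theta_i+\theta_j & 0\\
\text{uncut} & \{i\} & 4-\theta_i-\theta_j & 1-\theta_i\\
\text{uncut} & \{i,j\} & 4-3\theta_i-3\theta_j & 1-\theta_i-\theta_j\\
\text{cut} & \emptyset & 2 & 0\\
\text{cut} & \{i\} & 2\theta_j-2\theta_i & -\theta_i\\
\text{cut} & \{i,j\} & 2 & -\theta_i-\theta_j
\end{array}
\]
In each row the third entry is at least $3t_e$. Sum over $e$ and use $\W_e(V)+\W_e(\emptyset)=2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:reduction}}

A \emph{transversal} of a hypergraph is a set of vertices that meets every hyperedge. Equivalently, it is the complement of an independent set. We regard the hyperedges of a $k$-uniform hypergraph as $k$-tuples, possibly with repeated entries. We use the following case ($Q=2$) of Theorem~1.1 of \citet{GuruswamiLee}.

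\begin{thm}[\citealp{GuruswamiLee}]
For every integer $h\ge2$ and every $\eta>0$, it is \NP-hard to distinguish $2h$-uniform hypergraphs whose vertex set can be partitioned into $h$ transversals from those with no independent set containing a fraction $\eta$ of the vertices.
\end{thm}

Fix a small $\eta\in(0,1)$, an integer $h\ge2/\eta$ and $k=2h$. Let $H$ be an instance with $n$ vertices and $m\ge1$ hyperedges. In the first case, the two smallest classes are disjoint transversals $T_a,T_b$ with $|T_a|+|T_b|\le\eta n$. In the second case, every transversal has at least $(1-\eta)n$ vertices. Constants in $O(\cdot)$ may depend on $\Gamma$, $\Gcal$ and $\eta$, but not on $H$ or on the integer $M$ chosen below.

Let $G=(V,E)$ be the graph of $\Gcal$. We may assume that $\theta:=\max_i\theta_i<1$. Indeed, a player with $\theta_i=1$ earns nothing from her action in $P$. As $P$ is an equilibrium, all her neighbours take that action too. Switching her leaves $\Psi$ unchanged and cuts all her edges, so it does not increase $\W(P)$. It also makes $\theta_i=0$. We repeat this until no such player remains.

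Choose $\gamma_-,\gamma_+,\gamma_0\in\Gamma$ with $\gamma_-<1/2<\gamma_+$ and $0<\gamma_0<1$, where $\gamma_0$ may equal one of the others. Fix a positive integer $r$ such that
\begin{equation}\label{eq:r}
(2+1/r)\max\{\gamma_-,1-\gamma_+\}<1.
\end{equation}

\paragraph{Wires.}
For an integer $R\ge r$, put $r_1=r$ and $r_{j+1}=\min\{R,\,r_j+\lfloor r_j/r\rfloor\}$, stopping at the first $s$ with $r_s=R$. A \emph{$b$-wire of width $R$} from a player $z_0$ to a player $z_s$ has new players $z_1,\dots,z_{s-1}$. For $1\le j\le s$, it joins $z_{j-1}$ to $z_j$ by $r_j$ paths of length two, each through a new player. The new players form the \emph{interior} of the wire, and all have threshold $\gamma_-$.

The wire adds $r$ to the degree of $z_0$ and $R$ to the degree of $z_s$. It has $O(R)$ edges, because $r_j$ grows by a factor of at least $1+1/(2r)$ at each step but the last.

\begin{claim}\label{cl:wire}
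(i) In an equilibrium in which $z_0$ plays $b$, the whole interior plays $b$.
(ii) Fix any actions of $z_0$ and $z_s$. Let the whole interior play $a$ if both ends play $a$, and $b$ otherwise. Then every interior player is best responding.
\end{claim}

\begin{proof}
The middle player of a path strictly prefers $b$ as soon as one neighbour plays $b$, since $1>2\gamma_-$. By \eqref{eq:r} we have $r_j>\gamma_-(r_j+r_{j+1})$. So for $1\le j<s$, player $z_j$ strictly prefers $b$ when the $r_j$ middle players before her play $b$. Induction gives (i). In (ii), if the interior plays $a$, then all neighbours of interior players do so. If it plays $b$, then $z_1,\dots,z_{s-1}$ have only $b$-neighbours and every middle player has at least one.
\end{proof}

An \emph{$a$-wire} is defined in the same way with threshold $\gamma_+$. It satisfies Claim~\ref{cl:wire} with the actions exchanged.

\paragraph{The core.}
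Take shares for $P$ from Lemma~\ref{lem:shares}, and let $M\ge3$ be a multiple of their denominators. Replace each edge of $G$ by $M$ parallel arcs. Direct the arcs of a cut edge arbitrarily. Direct those of an uncut edge so that the fraction pointing to each end equals the share of that end. Then at least $M\theta_id_i$ arcs enter $i$ from players on her own side of $P$.

Number all the arcs $1,\dots,\ell$, where $\ell=M|E|$, and put $L=\ell^2$. The graph $G^*$ has vertex set $V\times\{0,\dots,L-1\}$. If arc number $s$ goes from $j$ to $i$, then $G^*$ has an edge between $(j,t-s)$ and $(i,t)$ for every $t$, with subtraction modulo $L$. Since $L>2\ell$, this graph is simple. Each edge $ij$ of $G$ gives $ML$ edges of $G^*$, and exactly $M$ of them are at each vertex $(i,t)$.

The \emph{core} of $\Gcal'$ consists of one copy of $G^*$ for each $v\in V(H)$. Its player $(i,t,v)$ has the threshold and scale of $i$. All players outside the core have scale $1$. We say that a copy \emph{plays} $X\subseteq V$ if each of its players $(i,t,v)$ acts as $i$ does in $X$. The edges of that copy then carry welfare $ML\,\W(X)$. If $X$ is an equilibrium of $\Gcal$, this is an equilibrium of the copy taken in isolation. Put $N=nML$.

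\paragraph{The alarms.}
The \emph{$b$-alarm} uses only $b$-wires and has three parts.

\emph{Sensors.} Fix a constant integer $R_0\ge r$ so large that $D_0:=\lceil kR_0/\gamma_0\rceil-1\ge kR_0+r$. For each vertex $(i,t)$ of $G^*$ and each hyperedge $f$, create a \emph{sensor} of threshold $\gamma_0$. For each of the $k$ entries $v$ of $f$, add a wire of width $R_0$ from $(i,t,v)$ to this sensor. The sensor will also have one outgoing wire. Give it enough pendant neighbours of threshold $\gamma_0$ to make its total degree $D_0$. We have
\begin{equation}\label{eq:sensor}
(k-1)R_0\le\gamma_0D_0<kR_0.
\end{equation}

\emph{Gates.} Take a rooted tree whose leaves are the sensors and whose other nodes have two children each. These other nodes are new players of threshold $\gamma_-$, called \emph{gates}. Add a wire of width $r^2$ from each node other than the root to its parent. The root will also have one outgoing wire, so every gate has degree $2r^2+r$. By \eqref{eq:r},
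\begin{equation}\label{eq:gate}
\gamma_-(2r^2+r)<r^2.
\end{equation}

\emph{The siren.} Create one player of threshold $\gamma_0$, the \emph{$b$-siren}. Add a wire of width $R^*=\lceil rnL|V|/(\gamma_0(1-\gamma_0))\rceil$ from the root to the siren. Add a wire from the siren to each core player $(i,t,v)$ with $i\notin P$, of width
\[
R(t)=\begin{cases}
\lfloor(\ell+2rkm)/(1-\theta)\rfloor+1 & \text{if } t<\ell,\\
\lfloor 2rkm/(1-\theta)\rfloor+1 & \text{if } t\ge\ell.
\end{cases}
\]
The outgoing wires give the siren $Q\le rnL|V|$ neighbours, and so
\begin{equation}\label{eq:siren}
Q\le\gamma_0(Q+R^*)<R^*.
\end{equation}

The \emph{$a$-alarm} is the mirror image. It uses $a$-wires and gates of threshold $\gamma_+$. Its sensors, pendant players and siren have threshold $\gamma_0$, but $1-\gamma_0$ replaces $\gamma_0$ in the choice of $R_0$ and $D_0$. Its siren is wired to the core players $(i,t,v)$ with $i\in P$.

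This completes $\Gcal'$, whose graph is simple. A core player $(i,t,v)$ starts at most $2km$ wires and ends exactly one. Her degree is therefore at most $Md_i+2rkm+R(t)$.

The sensors and gates, with their incoming wires, account for $O(mL)$ edges. The wires into the sirens have $O(nL)$ edges, and the wires out of them have $O(n\ell(\ell+m)+nLm)$. So there are $O(nmL)$ edges outside the core. We take $M=Cm$, with the constant $C$ so large that this number is at most $\eta N$. The construction takes polynomial time.

\begin{claim}\label{cl:yes}
If $H$ has disjoint transversals $T_a,T_b$ with $|T_a|+|T_b|\le\eta n$, then $\Gcal'$ has an equilibrium of welfare at least $(1-\eta)N\W(Y)$.
\end{claim}

\begin{proof}
Let the copies indexed by $T_a$ play $V$, those indexed by $T_b$ play $\emptyset$, and the others play $Y$. Let the sensors, pendant players, gates and siren of the $b$-alarm play $a$, and those of the $a$-alarm play $b$. Fill in the wires as in Claim~\ref{cl:wire}(ii) and its mirror image, so that their interior players are best responding.

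The interior of every wire at a core player takes the same action as she does. Her action is a best response within her copy, so it is a best response in $\Gcal'$.

In the $b$-alarm, gates and pendant players have only $a$-neighbours. Since $T_a$ is a transversal, at least one wire into each sensor plays $a$. A sensor thus has at most $(k-1)R_0$ neighbours playing $b$, and the siren has at most $Q$. By \eqref{eq:sensor} and \eqref{eq:siren}, $a$ is a best response for them. The $a$-alarm is handled in the same way, using $T_b$.

Payoffs are non-negative, so the copies that play $Y$ give the bound.
\end{proof}

Let $\kappa\ge1$ be an upper bound on the scales. Every edge carries welfare at most $2\kappa$.

\begin{claim}\label{cl:no}
If every transversal of $H$ has at least $(1-\eta)n$ vertices, then every equilibrium of $\Gcal'$ has welfare at most $N\big(\best(P)+4\eta\kappa|E|+2\eta\kappa\big)$.
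\end{claim}

\begin{proof}
Fix an equilibrium. The edges outside the core carry at most $2\eta\kappa N$. For the core we consider three cases.

\emph{Case 1: the $b$-siren plays $a$.} Suppose that, for some $(i,t)$ and some hyperedge $f$, all players $(i,t,v)$ with $v$ in $f$ play $b$. By Claim~\ref{cl:wire}(i) and \eqref{eq:sensor}, their sensor in the $b$-alarm plays $b$. By Claim~\ref{cl:wire}(i), \eqref{eq:gate} and \eqref{eq:siren}, so do all gates above it and then the siren. This is a contradiction.

Hence for each $(i,t)$, the vertices $v$ for which $(i,t,v)$ plays $a$ form a transversal. Each edge of $G^*$ therefore has both ends playing $a$ in all but at most $2\eta n$ copies. The core carries at most $N(\W(V)+4\eta\kappa|E|)$.

\emph{Case 2: the $a$-siren plays $b$.} By symmetry the core carries at most $N(\W(\emptyset)+4\eta\kappa|E|)$.

\emph{Case 3: the $b$-siren plays $b$ and the $a$-siren plays $a$.} We show by induction on $t$ that $(i,t,v)$ takes the action of $i$ in $P$. By Claim~\ref{cl:wire}(i), her $R(t)$ neighbours in the wire from the siren take that action. If $t<\ell$, this suffices, since $Md_i\le\ell$ gives
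\[
R(t)>\theta_i\big(Md_i+2rkm+R(t)\big).
\]
If $t\ge\ell$, she has at least $M\theta_id_i$ neighbours $(j,t-s,v)$ with $0\le t-s<t$ and with $j$ on the same side of $P$ as $i$. By induction they also take that action, and
\[
M\theta_id_i+R(t)>\theta_i\big(Md_i+2rkm+R(t)\big).
\]
So every copy plays $P$, and the core carries $N\W(P)$.
\end{proof}

For small enough $\eta$, Claims~\ref{cl:yes} and~\ref{cl:no} give the hardness statement. Finally, the hypergraph consisting of all $k$-tuples satisfies the hypothesis of Claim~\ref{cl:no}. In the resulting game, any profile in which every copy plays $Y$ has welfare at least $N\W(Y)$. \qed

\subsection{Proof of Theorem~\ref{thm:universal}}

The first example in Appendix~\ref{app:language}, applied to any contested pair in $\Gamma$, shows that $\rho(\Gamma)>1$. Part 1 holds by the definition of $\rho(\Gamma)$.

For part 2, choose $\Gcal$, $Y$, $P$ and $\varepsilon>0$ with $\W(Y)-\varepsilon>\alpha(\best(P)+\varepsilon)$. The welfare of an $\alpha$-approximation then distinguishes the two cases of Proposition~\ref{prop:reduction}.

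For part 3, sort the players into $4|\Gamma|$ classes by their threshold, their action in $Y$ and their action in $P$. For each unordered pair of classes $C,C'$, possibly equal, let $n_{CC'}\ge0$ be the number of edges between them. If $X$ is a union of classes, then $\W(X)$ and $\Psi(X)$ are linear in these variables. So is the sum, over the members of a class, of their gains from deviating unilaterally from $Y$. The programme maximises $\W(Y)$ subject to three sets of constraints:
\begin{itemize}
\item the summed gain of each class is at most $0$;
\item $\Psi(X)\le\Psi(P)$ for each union of classes $X$;
\item $\W(V),\W(\emptyset),\W(P)\le1$.
\end{itemize}
Every triple $(\Gcal,Y,P)$ gives a feasible point after division by $\best(P)$. So the value is at least $\rho(\Gamma)$.

Conversely, the feasible region is bounded because $\W(V)+\W(\emptyset)=2|E|$. Take a rational optimal point and clear its denominators. Create players $(C,0)$ and $(C,1)$ for each class $C$, and join them by $2n_{CC}$ edges. For $C\ne C'$ and $s\in\{0,1\}$, join $(C,s)$ to $(C',s)$ by $n_{CC'}$ edges. Exchanging the labels $0$ and $1$ is an automorphism of this game. The two members of a class therefore have the same gain, and $Y$ is an equilibrium. By \eqref{eq:super}, the union of all potential maximisers is a maximiser. It is fixed by the automorphism, so it is a union of classes. Hence $P$ is a maximiser too, and $\rho(\Gamma)$ is at least the value of the programme. \qed

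\subsection{Proof of Theorem~\ref{thm:language}}\label{app:language}

Put $c=\gA+\gB$ and $\mu=\min\{1+\delta,q/\gB\}$, and let $D=\gA(1+\delta)+(1-\gA)\mu$ be the denominator in \eqref{eq:formula}. Let $e_A$ and $e_B$ count the edges inside $A$ and inside $B$. Let $x$ count the remaining edges, which we call \emph{mixed}. In the profile $A$, every player takes her favourite action. With $K=\W(A)=2\gA e_A+2(1-\gB)e_B$, we have
\[
\Psi(A)=K+\delta x,\qquad \W(V)=K+cx-2qe_B,\qquad \W(\emptyset)=K+(2-c)x-2pe_A.
\]
Let $P$ be a potential maximiser. Define $\tau$ and $\xi$ by $\best(P)=K+c\tau$ and $\xi=x-\tau$. The inequalities $\W(V)\le\best(P)$ and $\W(\emptyset)\le\best(P)$ become
\begin{equation}\label{eq:anchors}
2qe_B\ge c\xi,\qquad 2pe_A\ge(2-c)\xi+(q-p)\tau.
\end{equation}
Substitute these into $K$ and use the identities $\gA(2-c)q+(1-\gB)cp=\delta(1+\delta)$ and $\gA q+\gB p=\delta$. This gives
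\begin{equation}\label{eq:bestlower}
\best(P)\ge\frac{\delta}{pq}\big((1+\delta)\xi+q\tau\big),
\end{equation}
with equality if both inequalities in \eqref{eq:anchors} are tight.

\paragraph{The upper bound.}
We show that every profile $Y$ satisfies $\W(Y)\le(1+pq/D)\best(P)$. If $\gB=0$, then $\gA=1$ and this follows from Lemma~\ref{lem:threehalves}. So assume that $\gB>0$.

We compare profiles with $A$ edge by edge. On an edge inside a group, $A$ maximises $\Psi_e$. On a mixed edge, $\Psi_e(X)-\Psi_e(A)$ equals $2\gB$ if both ends play $a$, equals $2(1-\gA)\le2\gB$ if both play $b$, and is at most $0$ otherwise.

Let $h=\Psi(P)-\Psi(A)\ge0$, and let $z$ count the mixed edges not cut by $P$. Then $h\le2\gB z$, and therefore
\[
K+c\tau\ge\W(P)\ge\Psi(P)-\delta(x-z)=K+h+\delta z\ge K+\frac{ch}{2\gB}.
\]
It follows that $\tau\ge0$ and that
\begin{equation}\label{eq:cap}
\Psi(X)-\Psi(A)\le2\gB\tau\quad\text{for every profile }X.
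\end{equation}

Now put $w=e(A\setminus Y,Y\setminus A)$ and
\[
g_+=\Psi(Y\cup A)-\Psi(A),\qquad g_-=\Psi(Y\cap A)-\Psi(A),\qquad s=2\gB\tau-\big(\Psi(Y)-\Psi(A)\big).
\]
By \eqref{eq:cap} we have $s\ge0$, and by \eqref{eq:super},
\begin{equation}\label{eq:w}
2w=g_++g_--2\gB\tau+s.
\end{equation}
The $w$ edges just counted are the only ones on which $\W_e(Y)$ exceeds $\Psi_e(Y)$, and there the excess is $\delta$. So $\W(Y)\le\Psi(Y)+\delta w$, which rearranges to
\begin{equation}\label{eq:Delta}
\Delta:=\frac{\W(Y)-\best(P)}{\delta}\le\xi+w-\frac{s}{\delta}\le\xi+w-s.
\end{equation}

We bound $\Delta$ in two ways. First, \eqref{eq:cap} and \eqref{eq:w} give $w\le\gB\tau+s/2$. Hence
\begin{equation}\label{eq:first}
\Delta\le\xi+\gB\tau.
\end{equation}
Second, let $x_a$ and $x_b$ count the mixed edges whose ends both play $a$, respectively $b$, in $Y$. Then $g_+\le2\gB(x_a+w)$, $g_-\le2(1-\gA)(x_b+w)$ and $x_a+x_b+w\le x$. Let $\lambda=(1-\gA)/\gB\in[0,1]$. Applying these bounds to $\lambda g_++g_-$, and \eqref{eq:cap} to $(1-\lambda)g_+$, we get
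\[
g_++g_-\le2(1-\gA)(x+w)+2(1-\lambda)\gB\tau=2\gB\tau+2(1-\gA)(\xi+w).
\]
With \eqref{eq:w} this yields $\gA(\xi+w)\le\xi+s/2$. As $\gA>1/2$, inequality \eqref{eq:Delta} gives
\begin{equation}\label{eq:second}
\gA\Delta\le\xi.
\end{equation}
By $\tau\ge0$, \eqref{eq:first} and \eqref{eq:second},
\[
(1+\delta)\xi+q\tau\ \ge\ \mu(\xi+\gB\tau)+(1+\delta-\mu)\xi\ \ge\ \big(\mu+\gA(1+\delta-\mu)\big)\Delta\ =\ D\Delta.
\]
So \eqref{eq:bestlower} gives $\best(P)\ge\frac{D}{pq}\big(\W(Y)-\best(P)\big)$, as required.

\paragraph{The lower bound.}
We give two examples with rational edge multiplicities. Clearing denominators does not affect equilibria, maximisers or ratios.

\emph{First example.} Take a path $v_1v_2v_3v_4$ with groups $A,A,B,B$ and multiplicities $(2-c)/(2p)$, $1$, $\gB/q$. Add two further players of Group $B$, joined only to each other, with multiplicity $\delta/(2q)$. Let $P=A$ and $Y=\{v_1,v_2,v_3,v_4\}$. No edge is cut by $Y$, so $Y$ is an equilibrium.

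We check Lemma~\ref{lem:shares} for $P$. The pair $v_1,v_2$ needs $(1-\gA)(2e_A+1)$ in total. This is at most $e_A$ because $pe_A=(2-c)/2\ge1-\gA$. The pair $v_3,v_4$ needs $\gB(2\gB/q+1)=\gB/q$. The last pair needs a fraction $2\gB<1$ of its edges. So $P$ is a potential maximiser.

Since $2qe_B=c$ and $2pe_A=2-c$, we have $\W(V)=\W(\emptyset)=\W(P)=K$. Thus $\tau=0$, $\xi=1$ and \eqref{eq:bestlower} is tight. Also $\W(Y)=K+c-2\gB=K+\delta$. The ratio is $1+pq/(1+\delta)$, which equals \eqref{eq:formula} if $\mu=1+\delta$ or $\gA=1$.

\emph{Second example.} Let $\gA<1$, so that $\gB>0$. Generalising Section~\ref{ssec:example}, take a path $v_1\cdots v_6$ with groups $A,A,B,A,B,B$ and multiplicities $e_A,\ x_1,\ 1-\gA,\ \gA,\ e_B$, where
\[
x_1=\frac{(1-\gA)(1-\gB)}{\gB},\qquad e_A=\frac{\delta\gA+2(1-\gA)x_1}{2p},\qquad e_B=\frac{c\gA}{2q}.
\]
Let $Y=\{v_1,v_2,v_3\}$ and $P=Y\cup\{v_4\}$. In $Y$, players $v_3$ and $v_4$ are indifferent and everyone else agrees with all their neighbours. So $Y$ is an equilibrium.

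To check Lemma~\ref{lem:shares} for $P$, give the edges $v_3v_4$ to $v_4$ and the edges $v_2v_3$ to $v_3$. Each receives exactly what she needs. The edges $v_1v_2$ suffice for their ends because $pe_A\ge(1-\gA)x_1$. The edges $v_5v_6$ suffice for theirs because $qe_B\ge\gB\gA$.

We have $\W(P)=K+c(1-\gA)/\gB$. Substitution shows that both inequalities in \eqref{eq:anchors} are tight at $\tau=(1-\gA)/\gB$ and $\xi=\gA$. So $\W(V)=\W(\emptyset)=\W(P)$, and
\[
\best(P)=\frac{\delta}{pq}\Big(\gA(1+\delta)+(1-\gA)\frac{q}{\gB}\Big).
\]
Finally, $\W(Y)-\W(P)=(2-c)\gA-c(1-\gA)=\delta$. The ratio equals \eqref{eq:formula} if $\mu=q/\gB$.

\paragraph{Conclusion.}
This proves \eqref{eq:formula}, and the hardness follows from Theorem~\ref{thm:universal}. The upper bound holds for all profiles $Y$, so it also bounds the price of stability. The No instance in the second statement of Proposition~\ref{prop:reduction}, built from the examples above with $\varepsilon\to0$, gives the matching lower bound. \qed

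\subsection{Proof of Theorem~\ref{thm:constants}}

\paragraph{Proof of part 1.}
The guarantee is Lemma~\ref{lem:threehalves}. Formula \eqref{eq:formula} gives $\rho(\{0,1\})=3/2$, so $\rho(\Gamma)=3/2$ whenever $\Gamma\supsetneq\{0,1\}$. Now apply Theorem~\ref{thm:universal}.

\paragraph{Proof of part 2.}
We have $u^{ij}(s_i,s_j)\le u^{ij}(s_j,s_j)\le u^{ij}(a,a)+u^{ij}(b,b)$. So $\W(X)\le\W(V)+\W(\emptyset)$ for every profile $X$.

For hardness, fix a small rational $\eta>0$. Take one edge between a player of threshold $1-\eta$ and scale $1$ and a player of threshold $\eta/2$ and scale $\eta$. On this edge $\Psi$ is maximised at $(b,b)$, where the welfare is at most $2\eta$. The welfare at $(a,a)$ lies in $[1-\eta,1]$. Add a disjoint mirror image of the edge, with each threshold $\gamma$ replaced by $1-\gamma$.

Let $Y$ play $a$ on the first edge and $b$ on the second. Then $Y$ is an equilibrium with $\W(Y)\ge2-2\eta$, while $\best(P)\le1+2\eta$. Apply Proposition~\ref{prop:reduction} with $\Gamma$ the set of these four thresholds. They all lie in $(0,1)$, so $\Gcal'$ is a pure coordination game. Taking $\eta$ and $\varepsilon$ small gives hardness for any $\alpha<2$. \qed

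\subsection{Proof of Theorem~\ref{thm:dichotomy}}

\paragraph{The tractable cases.}
Suppose that (A) holds, and let $X$ be an equilibrium. View each $b$-player as the row player on all her edges. Since she is best responding, the sum of $x$ over her edges to $a$-players is at most the sum of $y$ over her edges to $b$-players. Adding over all $b$-players gives
\[
\W(X)-\W(V)\le\mu\Big(\sum_{\text{cut edges}}x-\sum_{bb\text{ edges}}(y+y')\Big)\le0.
\]
So $V$ is a best equilibrium. Under (B), the same holds for $\emptyset$.

Under (C), a deviation changes welfare by twice the deviator's gain, so every welfare maximiser is an equilibrium. In pure coordination games a welfare maximiser can be found in polynomial time \citep[Corollary~1]{DEGNY}.

In the reductions below, $H$ is a graph with $n$ vertices and $m$ edges. We put $N=C(n+m)$, where $C$ is a large constant depending only on $\Fcal$.

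\paragraph{Families containing an anti-coordination game.}
Let $f\in\Fcal$ be such a game, with welfare matrix $w$. We reduce from \textsc{Maximum Cut}. For each vertex $v$, create players $l_v,z_v,l'_v$. Put $Nf$ on $l_vz_v$ and on $z_vl'_v$, the first-named player being the row player. For each edge $vv'$, put $f$ on $z_vz_{v'}$ and on $l_vl_{v'}$.

Since $N$ is large, the equilibria are exactly the profiles in which $l_v$ and $l'_v$ both differ from $z_v$ for every $v$. The two heavy edges at $v$ then carry $N(w_{ab}+w_{ba})$. The two edges for $vv'$ carry $w_{ab}+w_{ba}$ if $z_v$ and $z_{v'}$ differ, and the strictly smaller amount $w_{aa}+w_{bb}$ otherwise. So a best equilibrium yields a maximum cut.

\paragraph{The remaining families.}
Now let $\Fcal$ consist of pure coordination games, and suppose that (A), (B) and (C) all fail. We index $x,y,x',y',w$ by the game when necessary. Every member satisfies
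\begin{equation}\label{eq:omega}
\omega:=w_{aa}+w_{bb}-w_{ab}-w_{ba}=x+y+x'+y'>0.
\end{equation}

\begin{claim}\label{cl:switch}
There is a game $J_b$ over $\Fcal$, without isolated players, that has a strict equilibrium $Y$ with $\W(Y)>\W(V)$, and in which every other equilibrium has welfare at most $\W(V)$.
\end{claim}

\begin{proof}
If some member has $w_{bb}>w_{aa}$, take a single edge carrying it. Otherwise $\mu_0=\inf_{g\in\Fcal}(w^g_{aa}-w^g_{bb})/(y_g+y'_g)$ is non-negative. Since (A) fails for $\mu_0$, some $f\in\Fcal$ has $\mu_1:=(w^f_{ba}-w^f_{aa})/x_f>\mu_0$. So there are $g\in\Fcal$ and a rational $\lambda\in(0,1)$ with
\[
\lambda\mu_1(y_g+y'_g)>w^g_{aa}-w^g_{bb}.
\]
Take four players $z,z',o,o'$, with the first-named player of each edge as its row player. Put $g$ on $zz'$, $(\lambda y_g/x_f)f$ on $zo$, $(\lambda y'_g/x_f)f$ on $z'o$, and a large multiple of $g$ on $oo'$.

As $\lambda<1$, each of $z,z'$ strictly prefers $b$ when the other plays $b$. Hence $Y=\{o,o'\}$ is a strict equilibrium, and the displayed inequality says that $\W(Y)>\W(V)$. In every equilibrium $z$ agrees with $z'$ and $o'$ agrees with $o$. So the only candidates besides $Y$ and $V$ are $\emptyset$ and $V\setminus Y$. We have $\W(\emptyset)\le\W(V)$ by assumption. By \eqref{eq:omega}, $\W(V\setminus Y)\le\W(V)+\W(\emptyset)-\W(Y)<\W(V)$.
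\end{proof}

Call some $b$-player of $Y$ the \emph{port} of $J_b$, and let $\beta=\W(Y)-\W(V)>0$. Since (B) fails, there is likewise a game $J_a$ whose unique best equilibrium is strict and has a port playing $a$.

For $g\in\Fcal$, put $\sigma_g=(w^g_{aa}-w^g_{ba})/x_g$ and $\pi_g=(w^g_{bb}-w^g_{ab})/y_g$.

\begin{claim}\label{cl:misaligned}
There are $f,g\in\Fcal$ with $\sigma_f\ne\pi_g$.
\end{claim}

\begin{proof}
Otherwise all these numbers have a common value $\sigma$. Applying this to a member and to the same game with the players exchanged gives $\omega=\sigma(x+y)=\sigma(x'+y')$. By \eqref{eq:omega}, $\sigma=2$. So every unilateral deviation changes $u+u'$ by twice the deviator's gain, and hence leaves $u-u'$ unchanged. This is Property (C), a contradiction.
\end{proof}

Exchanging the names of the actions exchanges $\sigma$ with $\pi$ and (A) with (B). We may therefore assume that $\sigma_f>\pi_g$.

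We reduce from \textsc{Vertex Cover}. For each vertex $v$ of $H$, take a copy of $J_b$ scaled by $N$, with port $z_v$. Take also two \emph{anchors}, namely copies of $J_a$ and $J_b$ scaled by $N^3$, with ports $z^a$ and $z^b$. For each edge $e=vv'$ add a player $c_e$. As row player, she plays
\[
f\ \text{ with each of } z_v \text{ and } z_{v'},\qquad \frac{N^2}{x_f}\,f\ \text{ with } z^a,\qquad \frac{N^2+x_f-y_f}{y_g}\,g\ \text{ with } z^b.
\]
Suppose that $z^a$ plays $a$ and $z^b$ plays $b$. The advantage of $a$ over $b$ for $c_e$ is then $x_f+y_f$, $0$ or $-x_f-y_f$, according as two, one or none of $z_v,z_{v'}$ play $a$. Moreover, her two edges to the anchors carry $N^2(\sigma_f-\pi_g)\pm O(1)$ more welfare when she plays $a$ than when she plays $b$.

Outside edges affect the incentives of a port $z_v$ by $O(m)$, and those of an anchor's port by $O(mN^2)$. For large $C$, this cannot overturn a strict preference inside a copy. So every equilibrium restricts to an equilibrium of each copy, and the players of a copy in a strict equilibrium are always best responding.

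Consider the profile in which every copy is in its best equilibrium and every $c_e$ plays $a$. Let $W_0$ be its welfare, leaving out the $2m$ edges $c_ez_v$. Given a vertex cover $T$, switch all players in the copies indexed by $T$ to $a$. The result is an equilibrium of welfare $W_0-N\beta|T|\pm O(m)$.

Conversely, take any equilibrium. If an anchor is not in its best equilibrium, the welfare is at most $W_0-\Omega(N^3)+O(mN^2)$. If both anchors are, but some $c_e$ plays $b$, it is at most $W_0-\Omega(N^2)+O(m)$. For large $C$, both bounds are below the welfare obtained from the cover $T=V(H)$.

So in a best equilibrium both anchors are in their best equilibria and every $c_e$ plays $a$. The set $T=\{v: z_v\text{ plays }a\}$ is then a vertex cover. By Claim~\ref{cl:switch}, the welfare is at most $W_0-N\beta|T|+O(m)$. For large $C$, the quantity $N\beta$ exceeds the sum of the error terms, so $T$ is a minimum vertex cover. \qed

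\end{document}
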